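\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\length}{\operatorname{length}}

\title{Segre's bound $d(7d-12)$ for lines on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the difference between $d(7d-12)$ and the number of lines on a smooth surface of degree $d\ge 5$ in $\bbP^3$. It proves Segre's bound under a restriction on the families of lines with five-fold contact, which is satisfied by the record surfaces with $180$, $352$ and $864$ lines. We do not prove the bound without this restriction.
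\end{abstract}

\section*{Introduction}
In 1861, A.~Clebsch \cite{Cle} showed that the number $N$ of lines on a smooth surface $S\subset\bbP^3$ of degree $d\ge3$ is at most $d(11d-24)$, the degree of Salmon's flecnodal divisor. B.~Segre \cite{Seg} lowered this to $(d-2)(11d-6)$, and T.~Bauer and S.~Rams \cite{BR} to $11d^2-30d+18$. For quartics the maximum is $64$ \cite{Seg, RS64}, and for quintics S.~Rams and M.~Sch\"utt \cite{RS5} proved $N\le127$.

Segre's method suggests a much smaller bound,
\begin{equation}\label{eq:segre}
N\le d(7d-12).
\end{equation}
It gives \eqref{eq:segre} when $S$ contains $d$ coplanar lines, none of them of the second kind in Segre's sense; see S.~Boissi\`ere and A.~Sarti \cite[\S6]{BS}. These authors observed that the right hand side is the exact number of lines on the best examples of degrees $4$, $6$, $8$ and $12$.

In this work we approach \eqref{eq:segre} through Salmon's number $5d(d-4)(7d-12)$ of lines having five-fold contact with a general surface, so that no coplanar lines are needed. The expected contribution of a line on $S$ to this number is $5(d-4)$. The difficulty is that surfaces with many lines often have infinitely many other lines of five-fold contact. These come in pencils at very flat points, and in \emph{osculating families}, whose point of contact moves along a curve. Our main contribution is an exact formula for $d(7d-12)-N$ (Theorem \ref{thm:formula}), in which the term attached to every point of $S$, however degenerate, is non-negative. It has the following consequences.
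\begin{enumerate}
	\item The bound \eqref{eq:segre} holds if every osculating family sweeps out a scroll of degree at most twice the degree of its curve of contact. In particular, it holds if the flecnodal divisor is reduced, or if the parabolic curve is smooth.
	\item It also holds if every osculating family has contact of order at most $8$, along a line whose planar points are ordinary.
	\item Among the surfaces of degree $6$, $8$ and $12$ which satisfy the condition in 2, the largest number of lines is exactly $180$, $352$ and $864$ respectively.
\end{enumerate}
This falls short of \eqref{eq:segre} for all smooth surfaces. Remark \ref{rmk:limit} describes what is missing.

The contact loci we use are those of \cite[Chapter 11]{EH}; R.~Beheshti and S.~Mukhopadhyay \cite{BM} have recently applied such loci to planes in fourfolds. Lemma \ref{lem:link} is an elementary case of linkage \cite{PS}, and the covariant in Lemma \ref{lem:binary} is the one which classically characterizes the polyhedral binary forms \cite{Kle}.

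Section \ref{sec:flecnodal} recalls the flecnodal curve and fixes notation. In Section \ref{sec:formula} we prove the formula and the positivity of its local terms. Section \ref{sec:bound} deduces Segre's bound, and Section \ref{sec:examples} treats the three record surfaces.

Throughout, the ground field is $\bbC$ and $S$ is smooth of degree $d\ge5$.

\section{The flecnodal curve}\label{sec:flecnodal}

For $p\in S$ let $m_p\ge2$ be the multiplicity at $p$ of the tangent plane section. The point is \emph{planar} if $m_p\ge3$, and a planar point is \emph{ordinary} if the tangent cone of that section is reduced. There are finitely many planar points, and at a general point of $S$ no line has contact of order $4$; see \cite[\S2]{BR}.

Let $\cP$ be the threefold of pairs $(p,L)$ where $L$ is a line tangent to $S$ at $p$, and let $V_p$ be its fibre over $p$. We write $h$ for the hyperplane class of $S$, and $\xi$ for the class of the line bundle with fibre $T_p^*L$. Then $\xi+2h$ is the Pl\"ucker class, and
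$$h^2\xi=d,\qquad h\xi^2=d(d-4),\qquad \xi^3=K_S^2-c_2(S)=d(10-4d).$$
Put $L_j=dh+j\xi$. In affine coordinates in which $S$ is locally a graph $z=f(x,y)$, let $u$ be the slope of $L$ and set
$$F_j(x,y,u)=(\partial_x+u\partial_y)^jf .$$
The line $L$ has contact of order at least $k$ at $p$ if and only if $F_2=\dots=F_{k-1}=0$. On this locus $F_k$ is a local expression of a section of $L_k$, namely the leading Taylor coefficient along $L$ of the equation of $S$.

In particular, $Z=\{F_2=F_3=0\}$ is the zero scheme of a section of a rank two bundle $E$, an extension of $L_2$ by $L_3$. By the facts recalled above $Z$ is a curve, so its class is $L_2L_3$ and
\begin{equation}\label{eq:salmon}
h\cdot Z=d(11d-24),\qquad L_4\cdot Z=5d(d-4)(7d-12).
\end{equation}
Its push-forward to $S$ is the \emph{flecnodal divisor}, locally defined by the resultant of $F_2$ and $F_3$ with respect to $u$. Every line $\ell\subset S$ gives a component $\tilde\ell=\{(p,\ell):p\in\ell\}$ of $Z$, and these components are pairwise disjoint.

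\begin{lemma}\label{lem:wronskian}
	The curve $\tilde\ell$ has multiplicity one in $Z$. The determinant $W_\ell$ of the differential $N_{\tilde\ell/\cP}\to E|_{\tilde\ell}$ has exactly $4(d-3)$ zeros, counted with multiplicity.
\end{lemma}
\begin{proof}
	Take $\ell=\{y=z=0\}$, so that $f\equiv b(x)y$ modulo $y^2$. Modulo $(y,u)^2$ we have $F_2\equiv b''y+2b'u$ and $F_3\equiv b'''y+3b''u$, hence
	\begin{equation}\label{eq:W}
	W_\ell=3b''^2-2b'b'''.
	\end{equation}
	This vanishes identically only if $b$ is constant or has zero Schwarzian derivative. Neither happens, since $b$ is the Gauss map of $S$ along $\ell$, a rational function of degree $d-1$. The bundle $N_{\tilde\ell/\cP}$ is an extension of line bundles of degrees $2-d$ and $-d$, while $\deg E|_{\tilde\ell}=(d-4)+(d-6)$. So $W_\ell$ has degree $4d-12$.
\end{proof}

We denote by $w_\ell(p)$ the order of $W_\ell$ at $(p,\ell)$. The cycle of $Z$ can now be written as
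\begin{equation}\label{eq:cycle}
[Z]=\sum_{\ell}\tilde\ell+\sum_p a_pV_p+\sum_\Gamma\mu_\Gamma\Gamma ,
\end{equation}
where $a_p>0$ exactly when $m_p\ge4$. In that case $a_p$ is the intersection multiplicity at $p$ of the curves $F_2=0$ and $F_3=0$ for a general fixed $u$. These curves have multiplicities $m_p-2$ and $m_p-3$, so
\begin{equation}\label{eq:ap}
a_p\ge(m_p-2)(m_p-3).
\end{equation}

\begin{definition}
	The curves $\Gamma$ in \eqref{eq:cycle} are the \emph{residual components}. The \emph{order} $k_\Gamma$ is the order of contact at a general point of $\Gamma$, so $4\le k_\Gamma\le d$. We call $\Gamma$ an \emph{osculating family} if $k_\Gamma\ge5$.
\end{definition}

Note that $\xi\cdot\Gamma$ is the degree of the scroll swept out by $\Gamma$ minus twice the degree of its curve of contact, both counted with multiplicity. A local analytic branch $\gamma$ of a residual component $\Gamma$ will be called a \emph{residual branch}. It inherits the numbers $\mu_\gamma=\mu_\Gamma$ and $k_\gamma=k_\Gamma$, and $\ord_\gamma$ denotes the order of vanishing on its normalization.

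\section{A formula for the number of lines}\label{sec:formula}

To every point $p\in S$ we attach the integer
$$\Delta_p=4a_p-\sum_{\ell\ni p}w_\ell(p)+\sum_{\gamma}\mu_\gamma\ord_\gamma F_{k_\gamma},$$
where $\gamma$ runs over the residual branches centred on $V_p$. It is zero for all but finitely many $p$.

\begin{theorem}\label{thm:formula}
	For every smooth surface of degree $d\ge5$ with $N$ lines,
	\begin{equation}\label{eq:formula}
	5(d-4)\bigl(d(7d-12)-N\bigr)=\sum_{p\in S}\Delta_p-\sum_\Gamma\mu_\Gamma(k_\Gamma-4)\,\xi\cdot\Gamma .
	\end{equation}
	Moreover $\Delta_p\ge0$ for all $p$, and $\Delta_p\ge2(m_p-3)(m_p-4)$ if $m_p\ge4$.
\end{theorem}

The inequalities require us to compare $w_\ell(p)$ with the other components of $Z$ through $(p,\ell)$. This is done in the next two lemmas.

\begin{lemma}\label{lem:link}
	Let $G_1,G_2\in R=\bbC\{x,y,u\}$ define a curve, with $G_i=M_{i1}y+M_{i2}u$. Suppose that $\det M(x,0,0)$ has finite order $w$. Then
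	$$w\le\sum_\gamma\mu_\gamma\min(\ord_\gamma y,\ord_\gamma u),$$
	where $\gamma$ runs over the branches of the curve other than $y=u=0$, and $\mu_\gamma$ is the multiplicity of $\gamma$ in its cycle.
\end{lemma}
\begin{proof}
	We may assume $w>0$. The ideal $(G_1,G_2,\det M)$ has height two, and it is generated by the maximal minors of the matrix obtained by adding the row $(-u,y)$ to $M$. Hence the quotient $R'$ is Cohen--Macaulay of dimension one. By Cramer's rule it agrees with $R/(G_1,G_2)$ away from $y=u=0$, and this line is not one of its components. Thus, for a general linear combination $t$ of $y$ and $u$,
	$$w=\length R'/(y,u)\le\length R'/(t)=\sum_\gamma\mu_\gamma\ord_\gamma t .\qedhere$$
\end{proof}

For a line $\ell$ through $p$, let $B_\ell$ be the sum of the numbers $\mu_\gamma\ord_\gamma F_{k_\gamma}$ over the residual branches centred at $(p,\ell)$. If $\ell=\{y=z=0\}$, all the $F_j$ lie in the ideal $(y,u)$, so Lemma \ref{lem:link} gives
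\begin{equation}\label{eq:first}
w_\ell(p)\le a_p+B_\ell .
\end{equation}
This is too weak when many lines meet at $p$. We improve it by blowing up.

\begin{lemma}\label{lem:blowup}
	Suppose that $m=m_p\ge4$ and that at least three lines of $S$ pass through $p$. There are integers $t_\ell\ge0$, one for each such line, with
	$$w_\ell(p)\le2(m-3)+t_\ell+B_\ell,\qquad a_p\ge(m-2)(m-3)+\sum_{\ell\ni p}t_\ell .$$
\end{lemma}
\begin{proof}
	Place $p$ at the origin, with tangent plane $z=0$, and let $\phi$ be the initial form of $f$. It has degree $m$ and at least three distinct roots. For a general fixed direction, let $t_\ell$ be the intersection multiplicity of the strict transforms of $F_2=0$ and $F_3=0$ on the blow-up of $p$, at the point given by $\ell$. The second inequality follows from Noether's formula.

	For the first, make a linear change in $x,y$ so that $\ell=\{y=z=0\}$. Put $y=xv$, and write $F_j=x^{m-j}G_j(x,v,u)$ for $j=2,3$. Then $G_2,G_3\in(v,u)$, and modulo $(v,u)^2$
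	$$G_2\equiv x^{3-m}b''v+2x^{2-m}b'u,\qquad G_3\equiv x^{4-m}b'''v+3x^{3-m}b''u .$$
	The determinant is $x^{6-2m}W_\ell$, of order $w_\ell(p)-2(m-3)$.

	We claim that no curve germ through the origin of the plane $x=0$, except possibly $v=0$, lies in $G_2=G_3=0$. On this plane $G_j=D^j\phi(1,v)$, where $D=\partial_x+u\partial_y$. Suppose both vanish on a branch along which $v$ is not constant. We cannot have $u=v$ on the branch, for then $G_2=m(m-1)\phi(1,v)$. Along it,
	$$(\partial_x+u\partial_y)D^2\phi=0\quad\text{and}\quad(\partial_x+v\partial_y)D^2\phi=0,$$
	the latter by Euler's identity. So $\partial_vG_2=\partial_yD^2\phi=0$ there. Differentiating $G_2=0$, we find that either $u$ is identically zero or $\partial_yD\phi=0$ on the branch. In the first case $\partial_x^2\phi=0$, so $y^{m-1}$ divides $\phi$. In the second case $(1,u)$ is in the kernel of the Hessian matrix of $\phi$ at $(1,v)$, so the Hessian vanishes identically and $\phi$ is a power of a linear form. Both cases contradict the existence of three distinct roots, which proves the claim.

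	Therefore $G_2=G_3=0$ is a curve. It contains $x=v=0$ with multiplicity $t_\ell$. Its remaining branches, apart from $v=u=0$, are the strict transforms of distinct residual branches centred at $(p,\ell)$, with the same multiplicities. On each of them
	$$\min(\ord_\gamma v,\ord_\gamma u)\le\min(\ord_\gamma y,\ord_\gamma u)\le\ord_\gamma F_{k_\gamma},$$
	and Lemma \ref{lem:link} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
	We intersect \eqref{eq:cycle} with $L_4$. We have $L_4\cdot\tilde\ell=d-8$ and $L_4\cdot V_p=4$. On a residual component $F_{k_\Gamma}$ is a non-zero section of $L_{k_\Gamma}$, so
	$$L_4\cdot\Gamma=\sum_{\gamma\subset\Gamma}\ord_\gamma F_{k_\Gamma}-(k_\Gamma-4)\,\xi\cdot\Gamma .$$
	By Lemma \ref{lem:wronskian} the numbers $w_\ell(p)$ add up to $4(d-3)N$. Since $(d-8)+4(d-3)=5(d-4)$, formula \eqref{eq:formula} follows from \eqref{eq:salmon}.

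	Now let $m=m_p$, and let $r\le m$ be the number of lines through $p$. The sums $B_\ell$ involve disjoint sets of branches, so
	$$\Delta_p\ge4a_p+\sum_{\ell\ni p}\bigl(B_\ell-w_\ell(p)\bigr).$$
	If $m\le3$ then $a_p=0$, and \eqref{eq:first} gives $\Delta_p\ge0$. If $m\ge4$ and $r\le2$, it gives $\Delta_p\ge2a_p$, and \eqref{eq:ap} concludes. If $m\ge4$ and $r\ge3$, Lemma \ref{lem:blowup} gives
	$$\Delta_p\ge4(m-2)(m-3)-2m(m-3)=2(m-3)(m-4).\qedhere$$
\end{proof}

\section{Segre's bound}\label{sec:bound}

Only osculating families contribute to the last sum in \eqref{eq:formula}. This yields our first criterion at once.

\begin{corollary}\label{cor:first}
	If $\xi\cdot\Gamma\le0$ for every osculating family $\Gamma$, then $N\le d(7d-12)$. In particular this holds if the flecnodal divisor is reduced, or if the parabolic curve is smooth.
\end{corollary}
\begin{proof}
	It remains to see that each of the last two conditions excludes osculating families. Put $\theta=dy-u\,dx$. Then
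	$$dF_j=F_{j+1}\,dx+\partial_yF_j\,\theta+j\,\partial_yF_{j-1}\,du .$$
	Along an osculating family $\Gamma$, both $dF_2$ and $dF_3$ are combinations of $\theta$ and $du$. These two forms do not both restrict to zero on $\Gamma$, because the line $L$ moves. So $dF_2$ and $dF_3$ are dependent along $\Gamma$, that is,
	$$3(\partial_yF_2)^2=2\,\partial_yF_1\,\partial_yF_3\quad\text{on }\Gamma .$$
	In particular $\mu_\Gamma\ge2$, and the flecnodal divisor is not reduced.

	The parabolic curve $f_{xx}f_{yy}-f_{xy}^2=0$ is ample, so $\Gamma$ has a point above it, where we may assume $u=0$. There $f_{xx}=f_{xxx}=f_{xy}=0$, and the displayed relation gives $f_{xxy}=0$. Hence the parabolic curve is singular.
\end{proof}

The record surfaces of degrees $6$ and $12$ do have osculating families with $\xi\cdot\Gamma>0$, whose curves of contact are lines. We now study such families. The parabolic points on a line $\ell\subset S$ are the ramification points of its Gauss map $b$. At every other point of $\ell$ there is exactly one asymptotic line different from $\ell$. These lines form a curve $\ell'\subset\cP$ birational to $\ell$, and $\ell'$ is the only possible residual component over $\ell$.

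\begin{lemma}\label{lem:special}
	Suppose that $\ell'$ is a residual component, of order $k$.
	\begin{enumerate}
		\item Its multiplicity is $k-3$.
		\item If all planar points on $\ell$ are ordinary, then $\xi\cdot\ell'=\frac12\sum_{p\in\ell}(m_p-2)$.
		\item At an ordinary planar point $p\in\ell$ with $m_p=m$, there are linear coordinates in the tangent plane such that $\ell=\{y=0\}$ and the tangent cone is $\phi\equiv x^{m-1}y$ modulo $y^k$. In particular $k\le m$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	1. Near a general point of $\ell'$ we have $\partial_uF_2\ne0$, so the surface $F_2=0$ is \'etale over $S$. On it, the field $D=\partial_x+u\partial_y$ is transverse to $\ell'$, and $Du=-F_3/\partial_uF_2$. Hence $DF_j\equiv F_{j+1}$ modulo $F_3$, and inductively $D^iF_3\equiv F_{i+3}$ modulo $(F_3,\dots,F_{i+2})$. So $F_3$ vanishes to order exactly $k-3$ along $\ell'$.

	3. As $y$ is a simple factor of $\phi$, we may arrange $\phi\equiv x^{m-1}y$ modulo $y^3$ by a shear and a scaling. The second asymptotic direction at $(x,0)$ is $\partial_y+\tau\partial_x$, where $\tau=-f_{yy}/2f_{xy}$ vanishes at $x=0$. For $j\le m$, the $j$-th derivative of $f$ in this direction equals $x^{m-j}\partial_y^j\phi(1,0)$ plus terms of higher order. It is zero for $2\le j<k$, whence the congruence. Since $x^{m-1}y$ is not reduced, $k\le m$.

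	2. We first check that parabolic points on $\ell$ are planar. At such a point write $f=by+cy^2+gy^3+\cdots$, with $e=\ord_xb\ge2$. If $c(0)\neq0$, then $\ell'$ is given by $y=0$, $u=-b'/c$. On it $F_3=3b''u+6c'u^2+6gu^3$ has order exactly $2e-3$, whereas it should vanish identically. So $c(0)=0$ and the point is planar.

	At an ordinary planar point $e=m_p-1$, so the Hurwitz formula for $b$ reads $\sum_{p\in\ell}(m_p-2)=2d-4$. By the proof of 3, the second asymptotic direction stays transverse to $\ell$ at these points as well. It thus defines a line bundle isomorphic to $N_{\ell/S}$, and $\xi\cdot\ell'=d-2$.
\end{proof}

The next lemma limits the number of osculating families through one planar point.

\begin{lemma}\label{lem:binary}
	Let $\phi$ be a reduced binary form of degree $m\ge5$. Consider some of its roots, and integers $k_i$ with $5\le k_i\le8$, such that $\phi\equiv x^{m-1}y$ modulo $y^{k_i}$ in suitable linear coordinates in which the $i$-th root is $y=0$. Then $A=\sum_i(k_i-3)(k_i-4)$ satisfies
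	$$mA\le12(m-3)(m-4).$$
\end{lemma}
\begin{proof}
	We use the fourth transvectant
	$$I=\phi_{xxxx}\phi_{yyyy}-4\phi_{xxxy}\phi_{xyyy}+3\phi_{xxyy}^2,$$
	a covariant of degree $2(m-4)$. At the $i$-th root write $\phi=x^{m-1}y+cx^{m-n}y^n+\cdots$, with $c\ne0$ and $k_i\le n\le m$. Then
	$$I(1,y)=c\,(m-1)(m-2)(m-3)\,n(n-1)(n-2)\,(mn-7m+12)\,y^{n-3}+O(y^{n-2}).$$

	If $I=0$, then $m(7-n)=12$ at each chosen root, so $(m,n)$ is $(6,5)$ or $(12,6)$. There are at most $m$ roots, so $A\le12$ or $A\le72$ respectively, which is exactly the required bound.

	If $I\ne0$, then $\sum(k_i-3)\le2(m-4)$. With $k=\max k_i\le\min(8,m)$ we get $A\le2(m-4)(k-4)$, and it suffices to have $m(k-4)\le6(m-3)$. This is true unless $m=k=8$. In that case $\sum(k_i-3)\le8$ with one term equal to $5$, so $A\le20+6<30$.
\end{proof}

\begin{theorem}\label{thm:segre}
	Suppose that every osculating family of $S$ has order at most $8$ and lies over a line whose planar points are all ordinary. Then $S$ contains at most $d(7d-12)$ lines.
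\end{theorem}
\begin{proof}
	For a planar point $p$, let $A_p$ be the sum of $(k_\Gamma-3)(k_\Gamma-4)$ over the osculating families which meet $V_p$. By Lemma \ref{lem:special}, the last sum in \eqref{eq:formula} equals $\frac12\sum_p(m_p-2)A_p$. As all $\Delta_p$ are non-negative, it is enough to prove $\Delta_p\ge\frac12(m_p-2)A_p$ when $A_p>0$. Then $p$ is ordinary and $m=m_p\ge5$.

	On each of the $r\le m$ lines through $p$ the function $b$ has order $m-1$, so $w_\ell(p)=2(m-3)$ by \eqref{eq:W}. Together with \eqref{eq:ap}, this gives
	$$4a_p-\sum_{\ell\ni p}w_\ell(p)\ge2(m-3)(m-4).$$
	The resultant of $F_2$ and $F_3$ has multiplicity at least $3(m-2)+2(m-3)$ at $p$. So, with $n_\gamma=\min(\ord_\gamma x,\ord_\gamma y)$, the residual branches over $p$ satisfy
	$$\sum_\gamma\mu_\gamma n_\gamma\ge5m-12-r\ge4(m-3).$$
	Also $\ord_\gamma F_{k_\gamma}\ge(m-k_\gamma)n_\gamma$. Each osculating family meeting $V_p$ has a single branch there, with $n_\gamma=1$ and $\mu_\gamma=k_\gamma-3$. Therefore
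	$$\sum_\gamma\mu_\gamma\ord_\gamma F_{k_\gamma}\ge4(m-3)(m-4)-A_p .$$
	Adding up, we obtain
	$$\Delta_p-\tfrac12(m-2)A_p\ge6(m-3)(m-4)-\tfrac12mA_p,$$
	which is non-negative by Lemmas \ref{lem:special} and \ref{lem:binary}.
\end{proof}

For $d\le8$ the condition on the order is automatic. Note also that the theorem places no restriction on residual components of order $4$, nor on planar points away from the osculating families.

\section{The surfaces with 180, 352 and 864 lines}\label{sec:examples}

We use homogeneous coordinates $x,y,z,w$. If the equation of $S$ has the form
\begin{equation}\label{eq:form}
zP(x,y)+wQ(x,y)+\text{terms in }(z,w)^k,\qquad k\ge4,
\end{equation}
then the line joining $[x:y:0:0]$ to $[0:0:Q:-P]$ has contact of order at least $k$. So for $\ell=\{z=w=0\}$ the curve $\ell'$ is a residual component of order at least $k$.

\begin{corollary}\label{cor:sharp}
	Among the surfaces of degree $6$, $8$ and $12$ which satisfy the hypothesis of Theorem \ref{thm:segre}, the maximal number of lines is $180$, $352$ and $864$ respectively.
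\end{corollary}
\begin{proof}
	These are the values of $d(7d-12)$, so we only have to check the hypothesis on the known examples.

	Consider the surface $\psi(x,z)=\psi(y,w)$, where $\psi=x^5z-xz^5$ or $\psi=x^{11}z+11x^6z^6-xz^{11}$. It contains $180$ or $864$ lines \cite[Proposition 3.3 and \S5]{BS}. Its equation has the form \eqref{eq:form} with $k=5$ or $k=6$. The symmetries of $\psi$ act transitively on its roots, so the same holds for all $d^2$ lines which join a root of $\psi(x,z)$ to a root of $\psi(y,w)$. In both cases
	$$d(7d-12)+(k-3)d^2=d(11d-24).$$
	By \eqref{eq:salmon} and Lemma \ref{lem:special}, these $d^2$ components have order exactly $k$, and there are no other residual components. The Gauss map of each of the $d^2$ lines is ramified only at the two roots. There the tangent plane section consists of $d$ distinct concurrent lines, so these planar points are ordinary.

	Maschke's octic
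	$$\textstyle\sum x^8+14\sum x^4y^4+168x^2y^2z^2w^2=0$$
	is smooth and contains exactly $352$ lines \cite[\S5]{BS}; see also \cite{Bon}. Its equation is the invariant of lowest degree of the reflection group $G_{31}$, which has order $46080$ and degrees $8,12,20,24$, and for which $3$ is a regular number \cite{LT}. Let $\omega$ be a primitive cube root of unity. By Springer's theorem \cite[Theorems 3.4 and 4.2]{Spr}, an $\omega$-regular element has eigenvalues $\omega,\omega,\omega^2,\omega^2$, and its $\omega$-eigenspace has a stabilizer of order $12\cdot24$. These eigenspaces thus give $160$ lines in $\bbP^3$. In coordinates diagonalizing such an element, every monomial of an invariant octic has degree congruent to $1$ modulo $3$ in $z,w$. So the equation has the form \eqref{eq:form} with $k=4$ along each of the $160$ lines. Since $352+160=8(11\cdot8-24)$, we have found all residual components, and they have order $4$. Hence there is no osculating family.
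\end{proof}

Maschke's octic also shows that Corollary \ref{cor:first} is sharp in degree $8$.

\begin{remark}\label{rmk:limit}
	Not every smooth surface satisfies our hypotheses. For general forms $P,Q,G$, the surface $zP(x,y)+wQ(x,y)+G(z,w)=0$ is smooth. It has an osculating family of order $d$ over $z=w=0$, which contributes $(d-2)(d-3)(d-4)$ to the last sum in \eqref{eq:formula}. By Theorem \ref{thm:formula}, the bound \eqref{eq:segre} is equivalent to the statement that the local terms $\Delta_p$ compensate for all such contributions. We have not proved this when $S$ has an osculating family with $\xi\cdot\Gamma>0$ and falls outside Theorem \ref{thm:segre}.
\end{remark}

\end{document}
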